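\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\bR{\mathbb{R}}\def\bC{\mathbb{C}}\def\bB{\mathbb{B}}\def\bZ{\mathbb{Z}}
\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cR{\mathcal{R}}
\def\fn{\mathfrak{n}}\def\fo{\mathfrak{o}}\def\fp{\mathfrak{p}}
\def\bv{\mathbf{v}}\def\bU{\mathbf{U}}\def\bF{\mathbf{F}}
\def\eps{\varepsilon}\def\wQ{\widetilde{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step} #1. \emph{#2}}

\begin{document}

\title{Almost sure growth for the wave equation with fractional noise in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Skorohod solution of the hyperbolic Anderson model in dimension $d\le3$, for a Gaussian noise which is fractional in time with index $H>1/2$. Its moments grow like $\exp(ct^\rho)$ with $\rho>1$, and this is usually attributed to rare peaks. We show that the solution itself grows on this scale. For a bounded, nonnegative, H\"older continuous spatial covariance, the almost sure exponent is exactly one half of the exponent of the $L^2$-norm. In this case we also compute the Lyapunov exponents of all orders $p>0$, the upper tail and the height of the peaks. For Riesz kernels of exponent $a<1$, the almost sure upper exponent is positive, and in dimension one it is at least $\cos(\pi/(3-a))$ times the exponent of the $L^2$-norm.
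\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the growth in time of the solution to
\begin{equation}\label{wave}\tag{SWE}
\frac{\partial^2u}{\partial t^2}=\Delta u+u\dot W\quad(t>0,\ x\in\bR^d),\qquad u(0,x)=1,\qquad\frac{\partial u}{\partial t}(0,x)=0,
\end{equation}
where $d\le3$ and the product is taken in the Skorohod sense. The noise is centered and Gaussian, with
\[
E[\dot W(t,x)\dot W(s,y)]=g(t-s)f(x-y),\qquad g(t)=H(2H-1)|t|^{2H-2},\qquad \tfrac12<H<1.
\]
The kernel $f$ is nonnegative-definite and belongs to one of three classes, numbered as in \cite{BC}:
\begin{itemize}
\item[(i)] $f$ is continuous and nonnegative, $f(0)>0$, and $f(0)-f(x)\le C|x|^\eta$ for some $\eta>0$; here we put $a=0$;
\item[(ii)] $f(x)=|x|^{-a}$ with $0<a<d$;
\item[(iii)] $f(x)=\prod_{j=1}^d|x_j|^{-\alpha_j}$ with $\alpha_j\in(0,1)$; here we put $a=\sum_j\alpha_j$.
\end{itemize}
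If $a<2$, the solution exists and is given by its Wiener chaos expansion \cite{B12,BC,BS}. It is stationary in $x$. For $p>0$, let
\[
\rho=\frac{2H+2-a}{3-a}>1,\qquad\gamma(p)=\limsup_{t\to\infty}t^{-\rho}\log E|u(t,x)|^p.
\]

Dalang and Mueller \cite{DM} proved intermittency for the wave equation when the noise is white in time and has bounded spatial covariance. For the fractional noise, Balan and Conus \cite{BC} identified the scale $t^\rho$ by showing that $0<\gamma(p)<\infty$ for $p\ge2$. Hu and Wang \cite{HW} obtained lower bounds with the correct dependence on $p$. Exact constants for $p\ge2$ were found by Balan, L. Chen and X. Chen \cite{BCC} for a time-independent noise, and recently by Balan, L. Chen and J. Wang \cite{BCW} in case (ii) with $d=1$. For the heat equation, see \cite{Chen}.

These results concern moments. Their motivation, explained in \cite{BC}, is to describe the solution itself: the height of its peaks, and the background above which they rise. For the heat equation, the solution is nonnegative with mean one. Markov's inequality then shows that the growth of the moments comes entirely from rare events. The solution of \eqref{wave} also has mean one, but it has no sign. As far as we know, its typical size has not been determined.

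We find that the two equations behave very differently. When $a<1$, \emph{the solution of \eqref{wave} reaches the size $\exp(ct^\rho)$ with probability one, at any fixed point $x$}. In case (i) we determine its growth exactly. On the logarithmic scale, $|u(t,x)|$ is the square root of its $L^2(\Omega)$-norm, and the peaks change only the constant in front of $t^\rho$.

Section \ref{sec:main} contains the statements. In Section \ref{sec:frame} we express $u$ through a wave equation with a complex potential. Case (i) is treated in Sections \ref{sec:UB} and \ref{sec:LB}, and cases (ii) and (iii) in Section \ref{sec:Riesz}. Two general facts about analytic functions of Gaussian variables are proved in the appendices.

\section{Main results}\label{sec:main}

For $p\ge0$, define
\begin{equation}\label{theta}
\theta(p)=\max_{0\le y\le1}y\bigl(1-(2-p)y\bigr)=
\begin{cases}\dfrac1{4(2-p)},&p\le3/2,\\[6pt] p-1,&p\ge3/2.\end{cases}
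\end{equation}
In case (i), we use the continuous modification of $t\mapsto u(t,x)$ and we set
\begin{equation}\label{Lambda}
\Lambda=\inf_m\Bigl\{\int_0^1\frac{ds}{4m(s)}+\frac{f(0)}2\int_0^1\!\!\int_0^1g(s-s')m(s)m(s')\,ds\,ds'\Bigr\}\in(0,\infty),
\end{equation}
where $m$ ranges over the positive continuous functions on $[0,1]$.

\begin{theorem}\label{main1}
Let $f$ be a kernel of case \textup{(i)}, and let $x\in\bR^d$.
\begin{itemize}
\item[(a)] As $t\to\infty$,
\[
t^{-\rho}\log|u(t,x)|\to\frac\Lambda2\ \text{ in probability},\qquad
t^{-\rho}\log\max_{s\le t}|u(s,x)|\to\frac\Lambda2\ \text{ almost surely}.
\]
\item[(b)] For every real $p>0$,
\[
\lim_{t\to\infty}t^{-\rho}\log E|u(t,x)|^p=\gamma(p)=\Lambda\,p\,\theta(p)^{1/3}.
\]
\item[(c)] For every $y>\Lambda/2$,
\[
\lim_{t\to\infty}t^{-\rho}\log P\bigl(|u(t,x)|>e^{yt^\rho}\bigr)=-\sup_{p>0}\{py-\gamma(p)\}.
\]
If $f$ has compact support, then for every $b>0$, in probability,
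\[
t^{-\rho}\log\max\bigl\{|u(t,k)|:k\in\bZ^d,\ |k|\le e^{bt^\rho}\bigr\}\to\inf_{p>0}\frac{\gamma(p)+db}p.
\]
\end{itemize}
\end{theorem}

In particular $\Lambda=\gamma(2)/2$. We take this as the definition of $\Lambda$ in cases (ii) and (iii), and we put
\[
\Lambda_0=\limsup_{t\to\infty}t^{-\rho}E\log^+|u(t,x)|.
\]

\begin{theorem}\label{main2}
Let $f$ be a kernel of case \textup{(ii)} or \textup{(iii)} with $a<1$, and let $x\in\bR^d$.
\begin{itemize}
\item[(a)] $t^{-\rho}\bigl(\log^+|u(t,x)|-E\log^+|u(t,x)|\bigr)\to0$ in probability.
\item[(b)] $0<\Lambda_0\le\Lambda$. Consequently, there are deterministic times $t_k\to\infty$ such that $t_k^{-\rho}\log|u(t_k,x)|\to\Lambda_0$ almost surely, and $\gamma(p)\ge p\Lambda_0>0$ for all $p>0$.
\item[(c)] If $d=1$, then $\Lambda_0\ge\cos\bigl(\frac\pi{3-a}\bigr)\Lambda$.
\end{itemize}
\end{theorem}

When $d=1$, Theorem \ref{main2} covers every Riesz kernel, hence the whole setting of \cite{BCW}. At $a=0$ the factor in (c) equals $1/2$, which is the exact value by Theorem \ref{main1}. For $a>0$ we do not know whether equality holds in (c), or whether the upper limit defining $\Lambda_0$ is a limit. We make no claim for $a\ge1$.

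The main content of these theorems lies in the almost sure statements and in the range $p<1$. The usual tools, which are duality for lower bounds and Minkowski's inequality for upper bounds, are not available there. Moreover, the chaos series cancels to exponential order, so its terms cannot be estimated one at a time.

The mechanism is as follows. Let $U(V)$ be the solution of the deterministic wave equation with potential $V$. Formally, $u=E'U(\dot W+i\dot W')$, where $W'$ is an independent copy of $W$. The function $\tau\mapsto E'U(\sqrt\tau\,\dot W')$ is entire, of order $1/(3-a)$, and has nonnegative coefficients. If $a<1$ its order is less than $1/2$, so by the classical $\cos\pi\rho$ theorem of Wiman and Valiron it cannot stay small on the negative axis. Thus the growth is created by the Wick renormalization. Two further ingredients are needed. Proposition \ref{transfer} passes from one particular value of the noise to typical values. Lemma \ref{wick} captures the cancellation by a deformation of contour, with constants which do not depend on the dimension.

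The truncation of Riesz kernels as Gaussian mixtures, the representation by a complex Gaussian potential, and the use of Gaussian isoperimetry appear in \cite{BCW} for the second moment. Lemma \ref{pos}(c) is a variant of the cone argument of \cite{DM}. The idea of proving dimension-free small-value estimates by restriction to lines comes from \cite{CW,NSV}.

\section{Framework}\label{sec:frame}

We take $x=0$ and $t$ large, and we put
\[
N=t^\rho,\qquad A=N^\kappa,\qquad\eps=A^{-\kappa},\qquad R=1/\eps,
\]
where $\kappa>0$ is a sufficiently small constant depending on $H$, $d$ and $f$. The positive constants $C,c$ do not depend on $N$, and the exponent in $A^C$ does not depend on $\kappa$. For kernels, $K\preceq K'$ means that $K'-K$ is nonnegative-definite. The operator $T_R$ multiplies the $n$th Wiener chaos by $R^n$. We refer to \cite{Nualart} for chaos expansions.

\subsection{Rescaling}
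In case (i), let $\sigma=t/N$ and $v(s,x)=u(ts/N,x)$. In the other cases, let $\sigma=1$ and $v(s,x)=u(ts/N,tx/N)$. Then $v$ is the Skorohod solution of $\partial_s^2v=\sigma^2\Delta v+vX$, where $X$ has covariance $Q/N$ and
\[
Q(z,z')=g\bigl((s-s')/N\bigr)f(x-x'),\qquad z=(s,x),\ z'=(s',x').
\]
By finite speed of propagation, all potentials and noises may be restricted to $\bB=[0,N]\times\{|x|\le3N\}$.

The fundamental solution $G(s,dx)$ is a nonnegative, rotation invariant measure of mass $s$, carried by $\{|x|\le\sigma s\}$. Let $\nu_n$ be the symmetrization of the measure
\[
1_{\{0<s_1<\dots<s_n<N\}}\prod_{j=1}^nG(s_{j+1}-s_j,x_{j+1}-dx_j)\,ds_j,\qquad(s_{n+1},x_{n+1})=(N,0).
\]
Then $u(t,0)=\sum_{n\ge0}I_n(\nu_n)$, with multiple integrals taken with respect to $X$; see \cite[Section 3]{BC}. For a bounded complex potential $V$, the solution of $\partial_s^2w=\sigma^2\Delta w+Vw$ with the same initial data takes at $(N,0)$ the value
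\[
U(V)=\sum_{n\ge0}U_n(V),\qquad U_n(V)=\int V(z_1)\cdots V(z_n)\,d\nu_n.
\]
Since $\nu_n$ has mass $N^{2n}/(2n)!$, we have $|U(V)|\le\exp(N\|V\|_\infty^{1/2})$.

\subsection{Splitting the noise}
Write $|y|^{-\alpha}=c_\alpha\int_0^\infty e^{-b|y|^2}b^{\alpha/2-1}\,db$. Restricting the integral to $b\le A$ defines $g_A$. It also defines $f_A$ in case (ii), and factor by factor in case (iii). In case (i), let $f_A$ be the convolution of $f$ with the Gaussian density of covariance $A^{-1}I$. Put $\wQ(z,z')=g_A((s-s')/N)f_A(x-x')$. Then $\wQ>0$ and $\wQ\preceq Q$.

\begin{lemma}\label{split}
There are continuous real functions $e_1,\dots,e_D$ on $\bB$, with $D\le N^C$, such that the kernel $Q_1=\sum_le_l\otimes e_l$ satisfies
\[
Q_1\preceq\wQ\qquad\text{and}\qquad|\wQ-Q_1|\le\wQ/N.
\]
If $V_h=\sum_lh_le_l$ for $h\in\bC^D$, and $\xi$ is a standard Gaussian vector in $\bR^D$, then $X_1=N^{-1/2}V_\xi$ satisfies $E\|X_1\|_\infty\le N^{-2/5}$.
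\end{lemma}

\begin{proof}
Let $Y$ be a Gaussian field with covariance $\wQ$. Its spectral measure has Gaussian tails, and $E|\partial^\alpha Y|^2\le(CA)^{|\alpha|+2}|\alpha|!$. Take $k=\lceil N^4\rceil$. On $\bB$, the Taylor polynomial of $Y$ of degree $k$ at the origin approximates $Y(z)$ in $L^2(\Omega)$ within $CA(CN\sqrt A)^{k+1}/\sqrt{k!}\le e^{-k}$. Let $Y_1=\sum_l\xi_le_l$ be the conditional expectation of $Y$ given the coefficients of this polynomial. Then $\wQ-Q_1$ is the covariance of $Y-Y_1$. It is bounded by $e^{-2k}$, while $\wQ\ge e^{-CAN^2}$ on $\bB\times\bB$. Finally, Jensen's inequality, Sobolev's embedding on unit cubes and Gaussian concentration give $E\|Y_1\|_\infty\le E\|Y\|_\infty\le A^C\sqrt{\log N}$.
\end{proof}

Let $Q_2=Q-Q_1$. For fixed $t$ we need only the law of $v$. We may therefore assume that $X=X_1+X_2$, where $X_2$ has covariance $Q_2/N$ and lives on a separate space $\Omega_2$, with expectation $E_2$. Let $\bv(V)$ be the Skorohod solution of
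\begin{equation}\label{mixed}
\partial_s^2w=\sigma^2\Delta w+Vw+wX_2,\qquad w(0,\cdot)=1,\quad\partial_sw(0,\cdot)=0,
\end{equation}
and let $\bU(V)=\bv(V)(N,0)$. Thus $E_2\bU(V)=U(V)$. If $X_1'=N^{-1/2}V_{\xi'}$ is an independent copy of $X_1$, with expectation $E'$, then
\begin{equation}\label{rep}
v=E'\,\bv(X_1+iX_1').
\end{equation}
To see this, expand $v=\sum_\alpha v_\alpha H_\alpha(\xi)$ in monic Hermite polynomials, with coefficients in $L^2(\Omega_2)$. The binomial formula for multiple integrals gives $\bv(N^{-1/2}V_h)=\sum_\alpha v_\alpha h^\alpha$, and $H_\alpha(\xi)=E'(\xi+i\xi')^\alpha$. The series converge absolutely because the solution is square integrable for every intensity of the noise.

\subsection{Consequences of positivity}

\begin{lemma}\label{pos}
\textup{(a)} Let $Y$ be a bounded centered Gaussian field with covariance $K$ of finite rank. Then $EU_n(V+Y)$ is nondecreasing in the functions $V\ge0$ and $K\ge0$.

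\textup{(b)} Let $V,k_1,\dots,k_L\ge0$ be bounded, and write $U(V+\sum_ly_lk_l)=\sum_\alpha c_\alpha y^\alpha$. If the $\zeta_l$ are independent standard Gaussian variables, then
\[
EU\Bigl(V+\sum_l(\zeta_l+1)k_l\Bigr)\ge\sum_\alpha c_\alpha\sqrt{\alpha!}\ge EU\Bigl(V+\sum_l|\zeta_l|k_l\Bigr).
\]

\textup{(c)} Divide $[0,N]$ into blocks of length $\ell$. Let $n_b\ge1$ and $n=\sum_bn_b$. The configurations which have $n_b$ points in block $b$, and satisfy $|x_j|\le7\sigma\ell$ for all $j$, have $\nu_n$-measure at least $\prod_b2^{-d}\ell^{2n_b}/(2n_b)!$.
\end{lemma}

\begin{proof}
(a) This follows from Wick's formula, since $\nu_n\ge0$.

(b) We have $c_\alpha\ge0$. The numbers $\mu_n=E(\zeta_1+1)^n$ satisfy $\mu_{n+1}=\mu_n+n\mu_{n-1}$, whereas $E|\zeta_1|^{n+1}=nE|\zeta_1|^{n-1}$. By induction, $\mu_n\ge\sqrt{n!}\ge E|\zeta_1|^n$.

(c) The time variables have density $\prod_j(s_{j+1}-s_j)$. Shortening the gaps which cross from one block to the next, we see that they contribute at least $\prod_b\ell^{2n_b}/(2n_b)!$. Given the times, the positions, read backward from $(N,0)$, form a walk with independent rotation invariant steps. The steps which end in a given block have total length at most $2\sigma\ell$. With probability at least $2^{-d}$, each coordinate of their sum has the sign opposite to that of the current position. If this happens in every block, the coordinates are bounded by $2\sigma\ell$ at the end of each block. Hence $|x_j|\le(2\sqrt d+2)\sigma\ell$ for all $j$.
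\end{proof}

\section{Bounded covariance: Upper bounds}\label{sec:UB}

In this section and the next, $f$ is a kernel of case (i). Let $J=\lceil A^2\rceil$ and $s_j=jN/J$. The function
\begin{equation}\label{psi}
\psi(\zeta)=(\Re\sqrt\zeta)^2=\frac{|\zeta|+\Re\zeta}2=\max_{|\varphi|\le\pi/2}\Re\bigl(\zeta e^{i\varphi}\cos\varphi\bigr)
\end{equation}
is sublinear on $\bC$ and vanishes on the negative axis. For continuous $V:\bB\to\bC$, put
\[
\psi_j(V)=\sup_x\psi(V(s_j,x)),\qquad
\fo(V)=\max_j\sup_{s_{j-1}\le s\le s_j}\|V(s,\cdot)-V(s_j,\cdot)\|_\infty+\frac{\|V\|_\infty}J.
\]
For a random field $w$ on $\Omega_2$, we use the Hilbert seminorm
\[
\|w\|_*^2=E_2|T_Rw(N,0)|^2+\int_0^N\!\!\int_{|x|\le1}E_2|\partial_sT_Rw(s,x)|^2\,dx\,ds.
\]

\begin{lemma}\label{energy}
For $N$ large and every continuous $V:\bB\to\bC$,
\[
\frac1N\log\|\bv(V)\|_*\le\frac1J\sum_{j=1}^J\sqrt{\psi_j(V)}+3\sqrt{\fo(V)}+2\eps.
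\]
\end{lemma}

\begin{proof}
\step1{Reduction to a noise which is white in time.}
By Schur's test, a kernel $N^{-1}k((s-s')/N)$ on $[0,N]$ is dominated, in the order $\preceq$, by $\|k\|_{L^1[-1,1]}\delta(s-s')$. We apply this to the two terms of $gf-g_Af_A=(g-g_A)f+g_A(f-f_A)$. By the Cauchy--Schwarz inequality, $N^{-1}(\wQ-Q_1)\preceq\delta(s-s')(\wQ-Q_1)$. Hence $R^2Q_2/N\preceq\delta(s-s')\phi_s(x,x')$, where $\phi_s$ is a covariance with
\[
\phi_s(x,x)\le CR^2\bigl(A^{1/2-H}+A^{-\eta/2}+A/N\bigr)\le\eps^3/16.
\]
The chaos kernels of the solution to \eqref{mixed} do not depend on the noise, and their norms increase with the covariance in the order $\preceq$. So it is enough to estimate, in place of $T_R\bv(V)$, the It\^o solution $w$ driven by a noise $\dot M$ with covariance $\delta(s-s')\phi_s(x,x')$.

We also replace the initial position by $1_{\{|x|\le2N\}}$. This does not change $w$ on the backward cones of the points in $[0,N]\times\{|x|\le1\}$. Write $\|\cdot\|$ for the norm of $L^2(\bR^d)$. Let $Y_j=\int_0^{s_j}E\|w(s)\|^2\,ds$, which is finite by Picard iteration.

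\step2{One time interval.}
Let $L=\sigma^2\Delta+V(s_j,\cdot)$, $\omega=\sqrt{\psi_j(V)}$ and $\delta=2\sqrt{\fo(V)}+\eps$. By sublinearity of $\psi$, each point of the numerical range of $L$ is of the form $\zeta^2$ with $0\le\Re\zeta\le\omega$. If $\Re\lambda\ge\omega+\delta$, both numbers $|\lambda\pm\zeta|$ are at least $\delta$, and one of them is at least $|\lambda|$. Therefore
\[
\|(\lambda^2-L)^{-1}\|\le\frac1{\delta|\lambda|}.
\]
This resolvent is the Laplace transform of the propagator $G_L(s)$ of $\partial_s^2-L$. By Plancherel's theorem, convolution with $e^{-(\omega+\delta)s}G_L(s)$ has norm at most $\delta^{-2}$ on $L^2(\bR_+\times\bR^d)$, and
\[
\int_0^\infty e^{-2(\omega+\delta)s}\|G_L(s)k\|^2\,ds\le\delta^{-3}\|k\|^2,\qquad k\in L^2(\bR^d).
\]

Let $w^\circ$ be the free wave which has the same Cauchy data as $w$ at time $s_{j-1}$. By the mild equation, $E\|w^\circ(s)\|^2\le N^C(1+\|V\|_\infty)^2(1+Y_{j-1})$. On $[s_{j-1},s_j]$,
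\[
w(s)=w^\circ(s)+\int_{s_{j-1}}^sG_L(s-r)\bigl[V(s_j)w^\circ(r)\,dr+(V(r)-V(s_j))w(r)\,dr+w(r)\,dM(r)\bigr].
\]
Put $\|w\|_j^2=\int_{s_{j-1}}^{s_j}e^{-2(\omega+\delta)(s-s_{j-1})}E\|w(s)\|^2\,ds$. It\^o's isometry gives
\[
\|w\|_j\le(1+\delta^{-2}\|V\|_\infty)\|w^\circ\|_j+\bigl(\delta^{-2}\fo(V)+\tfrac14(\eps/\delta)^{3/2}\bigr)\|w\|_j.
\]
The last coefficient is at most $1/2$. It follows that
\[
1+Y_j\le N^C(1+\|V\|_\infty)^4e^{2(\omega+\delta)N/J}(1+Y_{j-1}).
\]

\step3{Conclusion.}
For $|x|\le1$, we have $\partial_sw(s)=\int_0^s\cos(\sigma(s-r)\sqrt{-\Delta})[Vw\,dr+w\,dM]$. On the backward cone of $(N,0)$, the function $m=E|w|^2$ satisfies $m\le3+N^C(1+\|V\|_\infty)^2\,G*m$, with convolution in space and time. We iterate this inequality once. For $d\le3$, the measure $G*G$ has density $c_d\sigma^{-d}(s^2-|x|^2/\sigma^2)^{(3-d)/2}$ inside the light cone, which is at most $N^C$. Thus both terms of $\|\bv(V)\|_*^2$ are at most $N^C(1+\|V\|_\infty)^4(1+Y_J)$. The lemma follows from Step 2, because
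\[
CJ\log N+CJ\log(1+\|V\|_\infty)\le N\eps+N\sqrt{\|V\|_\infty/J}.\qedhere
\]
\end{proof}

Inserting this bound directly in \eqref{rep} would lose the cancellation. We use instead the following result, which is proved in Appendix \ref{app:wick}.

\begin{lemma}\label{wick}
Let $M\subset\bR^D\times\bR^D$ be compact and convex, and let $w=E\max_{(\mathsf a,\mathsf b)\in M}(\mathsf a\cdot\xi+\mathsf b\cdot\xi')$. Let $F$ be an entire function on $\bC^D$, with values in a Hilbert space, such that $\log\|F(x+iy)\|\le\max_M(\mathsf a\cdot x+\mathsf b\cdot y)$. Then $F^\diamond(x)=E'F(x+i\xi')$ satisfies, for $x\in\bR^D$ and $p>0$,
\begin{align*}
\log\|F^\diamond(x)\|&\le3w+\max_M\bigl(\mathsf a\cdot x-\tfrac12|\mathsf a|^2+\tfrac12|\mathsf b|^2\bigr),\\
\tfrac1p\log E\|F^\diamond(\xi)\|^p&\le4w+\tfrac12\max_M\bigl((p-1)|\mathsf a|^2+|\mathsf b|^2\bigr).
\end{align*}
\end{lemma}

We apply it with weights given by a discrete version of \eqref{Lambda}. Let $\Gamma_{jl}=f(0)g_A((j-l)/J)$. For vectors in $\bR^J$, write $\langle m,m'\rangle=J^{-1}\sum_jm_jm_j'$ and $(\Gamma m)_j=J^{-1}\sum_l\Gamma_{jl}m_l$. On $[-1,1]$ we have $c\le g_A\le g$ and $|g_A'|\le2Ag_A$. Hence $\Gamma_{jl}\ge c$ and $J^{-1}\sum_l\Gamma_{jl}\le C$. Moreover, the step kernel $\Gamma$ converges to $f(0)g(s-s')$ in $L^1([0,1]^2)$.

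From now on, $m$ is the minimizer of $J^{-1}\sum_j(4m_j)^{-1}+\frac12\langle m,\Gamma m\rangle$ on $(0,\infty)^J$. Then
\begin{equation}\label{EL}
(\Gamma m)_j=\frac1{4m_j^2},\qquad\cE:=\langle m,\Gamma m\rangle=\frac1J\sum_j\frac1{4m_j}.
\end{equation}
The minimum $\frac32\cE$ is bounded, so $J^{-1}\sum_jm_j\ge c$. The first relation in \eqref{EL} then gives $m_j\le C$, and in turn $m_j\ge c$. These bounds and the convergence of $\Gamma$ imply that
\begin{equation}\label{Elimit}
\tfrac32\cE\to\Lambda\qquad\text{as }N\to\infty.
\end{equation}

Define a sublinear function $\fp$ and a seminorm $\fn\ge\fp$ by
\[
\fp(V)=\frac1J\sum_jm_j\psi_j(V)+\frac{\fo(V)}\eps,\qquad
\fn(V)=\frac1J\sum_jm_j\sup_x|V(s_j,x)|+\frac{\fo(V)}\eps.
\]
Since $Q_1\preceq\wQ$, we have $\fo(V_h)\le CA|h|/J\le\eps^2|h|$. By Lemma \ref{split},
\begin{equation}\label{Q1bound}
0\le Q_1\bigl((s_j,x),(s_l,x')\bigr)\le(1+1/N)\Gamma_{jl}.
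\end{equation}
It follows that
\begin{equation}\label{nbound}
\fn(V_h)\le C|h|\qquad\text{and}\qquad E\fn(X_1)\le N^{-1/4}.
\end{equation}

\begin{proposition}\label{UB}
\textup{(a)} Let $r>0$, $p\ge0$, $h\in\bR^D$ and $\Theta=(r\theta(p))^{1/3}$. For every continuous $V:\bB\to\bC$,
\[
\frac1N\log\bigl\|E'\bv(V_h+V+i\sqrt rX_1')\bigr\|_*\le\frac{|h|^2}{2rp}+\frac32\cE\Theta+\frac{\fn(V)}\Theta+C\eps(1+\Theta).
\]
Here $0/0=0$, and $C$ does not depend on $r,p,h,V$.

\textup{(b)} For every $p>0$, $\ \frac1{pN}\log E\|v\|_*^p\le\frac32\cE\,\theta(p)^{1/3}+C_p\eps$.
\end{proposition}

\begin{proof}
By Lemma \ref{energy}, the inequality $\sqrt y\le\Theta/(4m_j)+m_jy/\Theta$ and \eqref{EL},
\begin{equation}\label{convex}
\frac1N\log\|\bv(V)\|_*\le2\eps+(\cE+3\eps)\Theta+\frac{\fp(V)}\Theta.
\end{equation}
The function $(x,y)\mapsto\fp(V_{x+iy})$ is the support function of a compact convex set $M=M_0+M_1$. The set $M_1$ corresponds to $\fo/\eps$ and lies in the ball of radius $\eps$. By \eqref{psi}, $M_0$ consists of the pairs
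\[
\mathsf a=\int\cos^2\varphi\ e(z)\,d\pi,\qquad\mathsf b=-\int\cos\varphi\sin\varphi\ e(z)\,d\pi.
\]
Here $e=(e_1,\dots,e_D)$, and $\pi(dz,d\varphi)$ is a nonnegative measure carried by the slices $\{s=s_j\}$, with mass $m_j/J$ on the $j$th slice.

Put $P=\cos\varphi\cos\varphi'\in[0,1]$ and note that $\sin\varphi\sin\varphi'\le1-P$. Since $Q_1\ge0$, relations \eqref{theta} and \eqref{Q1bound} give, on $M_0$,
\[
(p-1)|\mathsf a|^2+|\mathsf b|^2=\iint Q_1(z,z')\,P\bigl[(p-1)P+\sin\varphi\sin\varphi'\bigr]\,d\pi\,d\pi\le(1+1/N)\,\theta(p)\,\cE.
\]
The set $M_0$ is bounded uniformly in $N$, and $\theta(p)\ge c(1+p)$. Therefore
\begin{equation}\label{key}
\max_M\bigl((p-1)|\mathsf a|^2+|\mathsf b|^2\bigr)\le\theta(p)(\cE+C\eps).
\end{equation}

By \eqref{convex}, Lemma \ref{wick} applies to the function
\[
F(\zeta)=\exp\bigl(-N[2\eps+(\cE+3\eps)\Theta+\fn(V)/\Theta]\bigr)\,\bv\bigl(V+\sqrt{r/N}\,V_\zeta\bigr)
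\]
and the set $\Theta^{-1}\sqrt{rN}M$. By \eqref{nbound} and the inequality $r\le8\Theta^3$, we have $w\le CN\eps\Theta^{1/2}$. At the point $x=\sqrt{N/r}\,h$, the maximum in the first bound of the lemma is
\[
N\max_M\Bigl(\frac{\mathsf a\cdot h}\Theta+\frac{r(|\mathsf b|^2-|\mathsf a|^2)}{2\Theta^2}\Bigr)\le N\Bigl(\frac{|h|^2}{2rp}+\frac r{2\Theta^2}\max_M\bigl((p-1)|\mathsf a|^2+|\mathsf b|^2\bigr)\Bigr).
\]
Together with \eqref{key}, this proves (a). For (b), take $r=1$ and $V=0$, and use \eqref{rep} and the second bound of the lemma.
\end{proof}

\section{Bounded covariance: Lower bounds and proof of Theorem \ref{main1}}\label{sec:LB}

Let $h_*=J^{-1}\sum_jm_je(s_j,0)\in\bR^D$ and $V_*=V_{h_*}$. By \eqref{Q1bound}, $|h_*|^2\le(1+1/N)\cE$. We fix $q\ge0$, on which the constants may depend, and we study the solution when the noise is shifted by $qV_*$. The case $q=0$ gives the typical behavior, and $q>0$ gives the moments.

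\subsection{An explicit harmonic function}
For $\tau>0$, let $w(\tau)$ be the positive root of $w^3-qw=\tau$, and put
\[
S(\tau)=\frac32w(\tau)+\frac q{2w(\tau)}.
\]
This root is simple, and the only branch points of the cubic are $\tau=\pm2(q/3)^{3/2}$. So $w$ and $S$ extend analytically to $\bC\setminus(-\infty,0]$, and continuously to both sides of the cut. We denote the boundary values from above by $w(-r)$ and $S(-r)$. By continuity, $w(-r)$ is the largest root when the three roots are real, and is a nonreal root otherwise. Since $|S(\tau)|\le C(1+|\tau|^{1/3})$, Poisson's formula in the variable $\sqrt\tau$ gives
\begin{equation}\label{poisson}
S(1)=\int_0^\infty\Re S(-r)\,\varpi(dr),\qquad\varpi(dr)=\frac{dr}{\pi\sqrt r\,(1+r)}.
\end{equation}

\begin{lemma}\label{scalar}
For $r>0$, let $p_r=q/\bigl(r\Re(1/w(-r))\bigr)$. Then $\Re w(-r)=(r\theta(p_r))^{1/3}$ and
\[
\Re S(-r)=\frac{q^2}{2rp_r}+\frac32\bigl(r\theta(p_r)\bigr)^{1/3}.
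\]
\end{lemma}

\begin{proof}
Since $q^2/(2rp_r)=\frac q2\Re(1/w)$, only the first identity needs a proof. If $w=w(-r)$ is real, then $3w^2\ge q$ and $rp_r=qw$. So $p_r\ge3/2$ and $r(p_r-1)=w^3$. Otherwise, the roots are $w$, $\bar w$ and $-2w_1$, where $w_1=\Re w$. Then $r=2w_1|w|^2$ and $q=4w_1^2-|w|^2$. Hence $2-p_r=|w|^2/(2w_1^2)\ge1/2$ and $r\theta(p_r)=w_1^3$.
\end{proof}

\subsection{A lower bound on the positive axis}
Consider
\[
\Phi(\tau)=EU\bigl((q+N^{-1/3})V_*+\sqrt\tau X_1\bigr).
\]
For fixed $N$, this is an entire function of order at most $1/3$, with real coefficients.

\begin{lemma}\label{positive}
$N^{-1}\log\Phi(1)\ge\cE S(1)-C\eps$.
\end{lemma}

\begin{proof}
We identify a vector in $\bR^J$ with the function which takes its $j$th value on the cell $C_j=(s_{j-1},s_j]\times\{|x|\le1/J\}$ and vanishes outside these cells. By the regularity of $f$ and $g_A$, we have $Q_1\ge(1-\eps)\Gamma_{jl}$ on $C_j\times C_l$. Hence $V_*\ge(1-\eps)\Gamma m$. The identity
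\begin{equation}\label{square}
e^{-b(s-s')^2}=(4b/\pi)^{1/2}\int_\bR e^{-2b(s-r)^2}e^{-2b(s'-r)^2}\,dr
\end{equation}
and Carath\'eodory's theorem show that $\Gamma=\sum_{l\le J^2}k_l\otimes k_l$ for some nonnegative vectors $k_l$. We have $\Gamma m=\sum_l\langle k_l,m\rangle k_l$ and $\sum_l\langle k_l,m\rangle^2=\cE$. Also $N^{-1/2}\sum_lk_l\le N^{-1/3}\Gamma m$, because $\sum_lk_l\le CJ\sqrt A$. By Lemma \ref{pos}(a),(b),
\[
\Phi(1)\ge EU\Bigl((1-\eps)\Bigl[q\,\Gamma m+N^{-1/2}\sum_l|\zeta_l|k_l\Bigr]\Bigr).
\]

Let $w=w(1)$. The event that $|\zeta_l|\ge\sqrt N\langle k_l,m\rangle/w$ for all $l$ has probability at least $\exp(-N\cE/(2w^2)-CJ^2\log N)$. Since $q+1/w=w^2$, on this event the potential is at least $\omega_j^2:=(1-\eps)w^2/(4m_j^2)$ on $C_j$.

Apply Lemma \ref{pos}(c) with $\ell=N/(J\lceil7t\rceil)$. Then $7\sigma\ell\le1/J$, and $(\log\ell)/\ell\le\eps$ because $\rho>1$. Put $n=\lfloor\omega_j\ell/2\rfloor$ points in each block contained in $[s_{j-1},s_j]$. By Stirling's formula, such a block contributes a factor $2^{-d}(\omega_j\ell)^{2n}/(2n)!\ge e^{\omega_j\ell}/\ell$. By \eqref{EL}, $J^{-1}\sum_j\omega_j\ge2w\cE-C\eps$. The result follows, since $S(1)=2w-1/(2w^2)$.
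\end{proof}

\subsection{Passing to a typical noise}
The next result is proved in Appendix \ref{app:small}.

\begin{proposition}\label{transfer}
Let $0<c<1\le K$ and $D\le N^K$. Let $\|\cdot\|$ be a seminorm on $\bC^D$ with $E\|\xi\|\le N^{-3c}$, and let $\bF:\bC^D\to L^2(\Omega_2)$ be entire. Suppose that for some $B>0$ and $L\in[\log N,N^K]$:
\begin{itemize}
\item[(1)] $\|T_{N^c}\bF(h)\|_{L^2(\Omega_2)}\le B$ whenever $\|h\|\le N^{-c}$;
\item[(2)] $|E_2\bF(h_0)|\ge Be^{-L}$ for some $h_0\in\bR^D\cup i\bR^D$ with $|h_0|\le N^K$ and $\|h_0\|\le N^{-2c}$.
\end{itemize}
Then $P(|\bF(\xi)|\ge Be^{-CL})\ge1-CN^{-c}$, where $C$ depends only on $c$ and $K$.
\end{proposition}

\begin{proposition}\label{LB}
Let $u^{(q)}$ be obtained from $u(t,0)$ by replacing $\xi$ with $\xi+\sqrt Nqh_*$. With probability at least $1-CN^{-c}$,
\[
N^{-1}\log|u^{(q)}|\ge\cE\Re S(-1)-o(1),
\]
where the term $o(1)$ is deterministic.
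\end{proposition}

\begin{proof}
\step1{The function $\Phi$ near $-1$.}
Apply Proposition \ref{UB}(a) with $h=qh_*$, $V=N^{-1/3}V_*$ and $p=p_r$. By Lemma \ref{scalar}, we have $r^{1/3}/2\le\Theta\le C(1+r^{1/3})$ and
\[
\mathsf D(r):=\cE\Re S(-r)+C\eps(r^{1/3}+r^{-1/3})-N^{-1}\log|\Phi(-r)|\ge0\qquad\text{for all }r>0.
\]
Since $\Phi$ has order less than $1/2$, the Phragm\'en--Lindel\"of principle (see \cite{Levin}) gives
\[
\log\Phi(1)\le\int_0^\infty\log|\Phi(-r)|\,\varpi(dr).
\]
Comparing with \eqref{poisson} and Lemma \ref{positive}, we get $\int\mathsf D\,d\varpi\le C\eps$. So there is $\delta\in[0,\sqrt\eps]$ with $\mathsf D(1-\delta)\le C\sqrt\eps$. For this $\delta$,
\begin{equation}\label{near}
N^{-1}\log|\Phi(\delta-1)|\ge\cE\Re S(-1)-o(1).
\end{equation}

\step2{One value of the noise for which the solution is large.}
Let
\[
\bF(h)=E'\bU(qV_*+N^{-1/2}V_h+iX_1'),\qquad\|h\|=\fn(N^{-1/2}V_h).
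\]
By \eqref{rep}, $u^{(q)}=\bF(\xi)$. Proposition \ref{UB}(a) with $r=1$ and $p=p_1$ gives
\begin{equation}\label{inflated}
N^{-1}\log\|T_R\bF(h)\|_{L^2(\Omega_2)}\le\cE\Re S(-1)+2\|h\|+C\eps,\qquad h\in\bC^D.
\end{equation}
By Wick's formula, $\Phi(\delta-1)=E\,E_2\bF(N^{1/6}h_*+\sqrt\delta\,\xi)$. By \eqref{nbound} and Gaussian concentration, $P(\|\xi\|>N^{-1/4}+y)\le e^{-cNy^2}$. Together with \eqref{inflated}, this shows that if $K_0$ is a large constant, the event $\{\|\xi\|>K_0\}\cup\{|\xi|>ND\}$ contributes at most $e^{-N}$ to the expectation. In view of \eqref{near}, there is therefore $h_0\in\bR^D$ with
\[
|h_0|\le N^C,\qquad\|h_0\|\le C\eps^{1/4},\qquad N^{-1}\log|E_2\bF(h_0)|\ge\cE\Re S(-1)-o(1).
\]

\step3{Conclusion.}
Choose $c$ so that $N^{-c}=\eps^{1/10}$. By \eqref{inflated} and Step 2, Proposition \ref{transfer} applies with $\log B=N\cE\Re S(-1)+o(N)$ and $L=o(N)$.
\end{proof}

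\begin{proof}[Proof of Theorem \ref{main1}]
(a) Let $0<p\le2$. We have $\max_{s\le N}|v(s,x)|^2\le2+2N\int_0^N|\partial_sv(s,x)|^2\,ds$, and the law of the left-hand side does not depend on $x$. Averaging over $|x|\le1$ and using Jensen's inequality, we obtain
\[
E\max_{s\le t}|u(s,0)|^p\le CN\bigl(1+E\|v\|_*^p\bigr).
\]
We combine Proposition \ref{UB}(b), \eqref{Elimit}, Markov's inequality and the Borel--Cantelli lemma along the integers. This gives $\limsup t^{-\rho}\log\max_{s\le t}|u(s,0)|\le\Lambda\theta(p)^{1/3}$ almost surely. As $p\downarrow0$, the right-hand side tends to $\Lambda/2$.

For $q=0$ we have $\Re S(-1)=\frac32\cos\frac\pi3=\frac34$. So Proposition \ref{LB} gives $t^{-\rho}\log|u(t,0)|\ge\Lambda/2-o(1)$ outside an event of probability $Ct^{-c}$. This proves the convergence in probability. These probabilities are summable along every geometric sequence, and the running maximum is monotone. Hence the almost sure lower bound follows.

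(b) By hypercontractivity on $\Omega_2$, $E|u(t,0)|^p\le E\|v\|_*^p$ as soon as $R^2\ge p-1$. So Proposition \ref{UB}(b) gives the upper bound. By the Cameron--Martin formula, an event which has probability at least $1/2$ for $\xi+h$ has probability at least $\frac14\exp(-\frac12|h|^2-2|h|)$ for $\xi$. Proposition \ref{LB} therefore gives
\[
\liminf_{t\to\infty}t^{-\rho}\log E|u(t,0)|^p\ge\frac23\Lambda\Bigl(p\Re S(-1)-\frac{q^2}2\Bigr).
\]
The number $p_1$ depends continuously on $q$, vanishes at $q=0$, and tends to infinity with $q$. Choose $q$ so that $p_1=p$. By Lemma \ref{scalar}, the right-hand side equals $\Lambda p\,\theta(p)^{1/3}$.

(c) The function $\gamma$ is continuously differentiable on $(0,\infty)$, and $\gamma'$ increases strictly from $\Lambda/2$ to $\infty$. The tail estimate follows from (b) by the usual exponential tilting (the G\"artner--Ellis argument). The limit claimed for the maximum is the level $y$ at which $\sup_{p>0}\{py-\gamma(p)\}=db$, so the upper bound is a union bound. If $f$ has compact support, the values of $u(t,\cdot)$ at points with mutual distances larger than $3t$ are independent for large $t$. There are $\exp(dbN-o(N))$ such lattice points in the ball, and this gives the lower bound.
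\end{proof}

\section{Fractional noise in space: Proof of Theorem \ref{main2}}\label{sec:Riesz}

Now $f$ is a kernel of case (ii) or (iii) with $a<1$, and $\sigma=1$. For a kernel $K\ge0$, let
\[
Z(K)=\sum_{n\ge0}\frac{n!}{N^n}\iint\prod_{j=1}^nK(z_j,z_j')\,\nu_n(dz)\,\nu_n(dz').
\]
This is increasing in $K$. If $K$ is a covariance, it is the second moment of the solution driven by a noise of covariance $K/N$. In particular, $Z(Q)=E|u(t,0)|^2$.

Suppose that $K$ is a finite sum of products $g_l((s-s')/N)f_l(x-x')$ whose factors are nonnegative and nonnegative-definite. We then write
\[
[K]=\sum_l\|g_l\|_{L^1[-1,1]}\,\bigl((1-\Delta)^{-1}f_l\bigr)(0).
\]
Writing $(1-\Delta)^{-1}=\int_0^\infty e^{-s}e^{s\Delta}\,ds$ and computing the Gaussian integrals, we find
\begin{equation}\label{brackets}
[Q]\le C,\qquad[Q-\wQ]\le C\bigl(A^{1/2-H}+A^{(a-1)/2}\bigr).
\end{equation}

\begin{lemma}\label{Z}
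\textup{(a)} $Z(K)\le2\exp\bigl(CN([K]^{1/3}+[K])\bigr)$.

\textup{(b)} If $d=1$ and $K,K'\ge0$, then $Z(K+K')\le Z(K)Z(K')$.
\end{lemma}

\begin{proof}
(a) As in Step 1 of Lemma \ref{energy}, we may replace the noise by one which is white in time, with spatial covariance $\sum_l\|g_l\|_{L^1[-1,1]}f_l$. Since this function is nonnegative, its spectral measure $\mu$ satisfies $\sup_k\int(1+|k+k'|^2)^{-1}\mu(dk')\le[K]$. For $\lambda>0$, we have $\int_0^\infty e^{-\lambda s}|k|^{-2}\sin^2(s|k|)\,ds=2/(\lambda(\lambda^2+4|k|^2))$. So the second moment of the $n$th chaos is at most $e^{\lambda N}\bigl(2[K]\max(\lambda^{-1},\lambda^{-3})\bigr)^n$. Take $\lambda=4([K]^{1/3}+[K])$.

(b) When $d=1$, the density of $n!\,\nu_n$ is $2^{-n}$ times an indicator function. It indicates that the points lie in the backward cone of $(N,0)$ and are totally ordered by the causal relation. This property passes to subsets. The inequality follows by expanding $\prod_j(K+K')(z_j,z_j')$.
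\end{proof}

Let $\bU_n(V)$ be the part of $\bU(V)$ which is homogeneous of degree $n$ in $(V,X_2)$. For coefficients $|\beta_n|\le1$, put
\begin{equation}\label{F}
\bF(h)=\sum_{n\ge0}\beta_nE'\bU_n(N^{-1/2}V_h+iX_1'),\qquad\|h\|=N^{-1/2}\|V_h\|_\infty.
\end{equation}
As in \eqref{rep}, $\bF(\xi)=\sum_n\beta_nI_n(\nu_n)$.

\begin{lemma}\label{RUB}
There is a kernel $K_0$ with $[K_0]\to0$ such that, for every $\lambda>1$ and $\|h\|\le\eps$,
\[
\|T_R\bF(h)\|_{L^2(\Omega_2)}\le C_\lambda e^{N\eps}Z(\lambda Q+K_0)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $K_2=Q-\wQ+Q/N$, so that $|Q_2|\le K_2$. Let $K_0=2\eps+R^2K_2$. By \eqref{brackets}, $[K_0]\to0$. By \eqref{square}, we can write $\wQ(z,z')=\int k(z,\omega)k(z',\omega)\,d\omega$ with $k\ge0$. Since $Q_1\preceq\wQ$, each $V_y$ with $y\in\bR^D$ equals $\int k(\cdot,\omega)\tilde y(\omega)\,d\omega$ for some $\tilde y$ with $\|\tilde y\|_{L^2}\le|y|$.

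Let $\mathsf d$ be the Euclidean distance from $\xi'$ to the set $\{y\in\bR^D:\|y\|\le\eps\}$. This set has Gaussian measure at least $1/2$. By Gaussian isoperimetry, $P(\mathsf d>r)\le e^{-r^2/2}$. For some $\tilde y$ with $\|\tilde y\|_{L^2}\le\mathsf d$,
\[
|N^{-1/2}V_h+iX_1'|\le\overline V:=N^{-1/2}\int k(\cdot,\omega)|\tilde y(\omega)|\,d\omega+2\eps.
\]
Since $\nu_n\ge0$, the norm of $T_R\sum_n\beta_n\bU_n(N^{-1/2}V_h+iX_1')$ is at most the $L^2$-norm of the solution with potential $\overline V$ and with a noise of covariance $R^2K_2/N$.

The potential $\overline V$ lies in the Cameron--Martin space of an independent noise of covariance $(\lambda\wQ+2\eps)/N$, with squared norm at most $\mathsf d^2/\lambda+2N\eps$. Take the solution driven by the sum of these two noises, multiply it by the Cameron--Martin density of $\overline V$, and integrate out the new noise. The result is the solution with potential $\overline V$. By the Cauchy--Schwarz inequality, its norm is at most $\exp(\mathsf d^2/(2\lambda)+N\eps)Z(\lambda Q+K_0)^{1/2}$. It remains to take $E'$.
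\end{proof}

\begin{lemma}\label{RLB}
Let $d=1$. There is $h_1\in\bR^D$ with $|h_1|\le N$ and $\|V_{h_1}\|_\infty\le CN^{-1/3}$ such that
\[
EU(V_{h_1}+X_1)\ge e^{-o(N)}Z(Q)^{1/2}.
\]
\end{lemma}

\begin{proof}
Here $\omega=(b,b',r,y)\in(0,A]^2\times\bR^2$ and
\[
k(z,\omega)=Cb^{1/4-H/2}(b')^{(a-1)/4}\exp\bigl(-2b(s/N-r)^2-2b'(x-y)^2\bigr).
\]
Let $\widehat Q$ be the part of $\wQ$ which comes from $b,b'\ge1/A$. Then $[Q-\wideh Q]\to0$. Divide the corresponding range of $\omega$ into cubes $\Pi_l$ of side of order $A^{-C}$, and put $k_l(z)=|\Pi_l|^{1/2}\inf_{\omega\in\Pi_l}k(z,\omega)$. The function $k$ and its gradient in $\omega$ are bounded by $A^C\exp(-[(s/N-r)^2+(x-y)^2]/A)$. So, for a suitable side and a large enough finite family of cubes,
\[
0\le\widehat Q-\sum_lk_l\otimes k_l\le1/A,\qquad\sum_lk_l\le A^C\qquad\text{on }\bB.
\]
Let $K_1=(1-1/N)\sum_lk_l\otimes k_l$. Then $K_1\le Q_1$ and $Q\le K_1+K_3$, where $K_3=Q-\widehat Q+1/A+Q/N$. Since $[K_3]\to0$, Lemma \ref{Z} gives $Z(K_1)\ge e^{-o(N)}Z(Q)$.

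Let $h_1$ be $N^{a-1/3}$ times the average of $(e_1,\dots,e_D)$ over $\bB$. The average of $Q_1(z,\cdot)$ over $\bB$ lies between $cN^{-a}$ and $CN^{-a}$, uniformly in $z$. Hence $N^{-1/2}\sum_lk_l\le V_{h_1}\le CN^{-1/3}$. Let $c_\alpha$ be the Taylor coefficients of $y\mapsto U\bigl(N^{-1/2}(1-1/N)^{1/2}\sum_ly_lk_l\bigr)$. By Lemma \ref{pos}(a),(b),
\[
EU(V_{h_1}+X_1)\ge\sum_\alpha c_\alpha\sqrt{\alpha!}\ge\Bigl(\sum_\alpha c_\alpha^2\,\alpha!\Bigr)^{1/2}=Z(K_1)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\step1{Concentration.}
By Lemma \ref{Z}(a), $\|T_2u(t,0)\|_2\le e^{CN}$. Fix $\alpha\in(0,1)$, and let $y$ be a quantile of order $1-\alpha$ of $\log^+|u(t,0)|$. If $y>0$, apply Lemma \ref{boost} with $R=2$, $B=e^{(C+1)N}$, $Be^{-L}=e^y$, $\ell=1+\log(1/\alpha)$ and $\delta=1/\log N$. It shows that $\log^+|u(t,0)|\ge y-o(N)$ with probability tending to one. This is trivial if $y=0$. So $\log^+|u(t,0)|$ lies in $[y-o(N),y]$ with probability at least $1-\alpha-o(1)$. The variables $N^{-1}\log^+|u(t,0)|$ are uniformly integrable and $\alpha$ is arbitrary. This proves (a).

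\step2{A complex intensity.}
For $\beta\in\bC$, let $u_\beta=T_\beta u(1,0)$, which is a random entire function of $\beta$. Put $\nu=2/(3-a)<1$ and $b=N^{1/\nu}$. By scaling, the function $\beta\mapsto u_{\beta b}$ has the same law as $\beta\mapsto\sum_n\beta^nI_n(\nu_n)$. In particular,
\begin{equation}\label{scaleZ}
Z(\lambda Q)=E|u_{\sqrt\lambda\,b}|^2\le\exp\bigl(2\Lambda\lambda^{\nu/2}N+o(N)\bigr).
\end{equation}
The function $\phi(\beta)=E\log^+|u_\beta|$ is continuous, subharmonic and even, and $\phi(\beta)\le C(1+|\beta|^\nu)$. If $\Lambda'>\Lambda_0$, then $\phi(\beta)\le\Lambda'|\beta|^\nu+C$ on the real axis. In the upper half-plane, we compare $\phi$ with the harmonic function $\Lambda'\Re((-i\beta)^\nu)/\cos(\pi\nu/2)+C$. The Phragm\'en--Lindel\"of principle gives
\begin{equation}\label{cos}
\Lambda_0\ge\cos\Bigl(\frac\pi{3-a}\Bigr)\limsup_{|\beta|\to\infty}\frac{\phi(\beta)}{|\beta|^\nu}.
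\end{equation}

\step3{The case $d=1$.}
Let $t\to\infty$ along a sequence on which $Z(Q)=e^{2\Lambda N+o(N)}$. Take $\beta_n=(-i)^n$ in \eqref{F}. We apply Proposition \ref{transfer} with $N^c=R$. By Lemmas \ref{RUB} and \ref{Z} and by \eqref{scaleZ}, in which we let $\lambda\downarrow1$, hypothesis (1) holds with $B=e^{\Lambda N+o(N)}$. For $h_0=i\sqrt Nh_1$, we have $E_2\bF(h_0)=EU(V_{h_1}+X_1)$. By Lemma \ref{RLB}, hypothesis (2) holds with $L=o(N)$. Therefore $\phi(-ib)\ge\Lambda N-o(N)$, and (c) follows from \eqref{cos}.

\step4{The general case.}
Let $N$ be an even integer, and take $\beta_n=1_{\{n=N\}}$ in \eqref{F}. By Lemmas \ref{RUB} and \ref{Z}(a), hypothesis (1) holds with $B=e^{CN}$. We have $Q_1(z,z')\ge c$ when $|x|,|x'|\le7$. Wick's formula and Lemma \ref{pos}(c), with $\ell=1$ and $n_b=1$, give
\[
|E_2\bF(0)|=EU_N(X_1)\ge(N-1)!!\,(c/N)^{N/2}\,2^{-(d+1)N}\ge e^{-CN}.
\]
By Proposition \ref{transfer}, $|I_N(\nu_N)|\ge e^{-C_1N}$ with probability tending to one, for some constant $C_1$. Let $C_2=e^{C_1+1}$. By Cauchy's inequality, $\max_{|\beta|=C_2b}|u_\beta|\ge e^N$ with probability tending to one. By Poisson's inequality, the logarithm of this maximum is at most three times the mean of $\log^+|u_\beta|$ on the circle $|\beta|=2C_2b$. So $\phi\ge N/4$ somewhere on that circle, and \eqref{cos} gives $\Lambda_0>0$.

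The inequality $\Lambda_0\le\Lambda$ follows from Jensen's inequality. The other assertions of (b) follow from (a) by passing to a subsequence.
\end{proof}

\appendix

\section{Wick ordering of an entire function}\label{app:wick}

We use the following inequality of McMullen, Tsirelson and Vitale; see \cite{Vitale}. For every bounded set $K\subset\bR^D$,
\begin{equation}\label{wills}
E\exp\sup_{k\in K}\bigl(k\cdot\xi-\tfrac12|k|^2\bigr)\le\exp\Bigl(E\sup_{k\in K}k\cdot\xi\Bigr).
\end{equation}

\begin{proof}[Proof of Lemma \ref{wick}]
Let $\mathsf s$ be the support function of $M$, and let $\cF(x,y)=E\,\mathsf s(x+\xi,y+\xi')$. Then $\cF$ is smooth and convex, $\nabla\cF$ takes values in $M$, and $\mathsf s\le\cF\le\mathsf s+w$. Gaussian integration by parts gives
\[
\operatorname{tr}\nabla^2\cF(x,y)=E\bigl[(\xi,\xi')\cdot\nabla\mathsf s(x+\xi,y+\xi')\bigr]\le w.
\]

Fix $x$. Let $\chi(y)$ be the minimizer of $\chi\mapsto\cF(x+\chi,y)+|\chi|^2/2$ on $\bR^D$. It satisfies $\chi=-\nabla_x\cF(x+\chi,y)$. So it is bounded and smooth, with derivative
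\[
\chi'=-(I+\cF_{xx})^{-1}\cF_{xy}.
\]
The matrix $\cF_{xy}$ is a block of a nonnegative matrix whose trace is at most $w$. Hence $\chi'$ has trace norm at most $w$, and $|\det(I-i\chi')|\le e^w$.

Up to a constant, $F^\diamond(x)$ is the integral of the closed form $F(x+\zeta)e^{\zeta\cdot\zeta/2}\,d\zeta_1\wedge\dots\wedge d\zeta_D$ over $i\bR^D$. We deform this contour through the contours $\zeta=s\chi(y)+iy$, $0\le s\le1$. The integrand has Gaussian decay in $y$, uniformly in $s$. By Stokes' theorem,
\[
F^\diamond(x)=(2\pi)^{-D/2}\int_{\bR^D}F(x+\chi+iy)\,e^{(\chi+iy)\cdot(\chi+iy)/2}\det(I-i\chi')\,dy.
\]
By the choice of $\chi$ and the minimax theorem,
\begin{align*}
\|F^\diamond(x)\|&\le e^{2w}E'\exp\min_{\chi\in\bR^D}\bigl(\mathsf s(x+\chi,\xi')+\tfrac12|\chi|^2\bigr)\\
&=e^{2w}E'\exp\max_M\bigl(\mathsf a\cdot x-\tfrac12|\mathsf a|^2+\mathsf b\cdot\xi'\bigr).
\end{align*}
Adding and subtracting $|\mathsf b|^2/2$ and using \eqref{wills}, we get the first bound. That bound implies
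\[
\log\|F^\diamond(\xi)\|^p\le3pw+\tfrac p2\max_M\bigl((p-1)|\mathsf a|^2+|\mathsf b|^2\bigr)+\max_M\bigl(p\mathsf a\cdot\xi-\tfrac12|p\mathsf a|^2\bigr).
\]
A second application of \eqref{wills} gives the second bound.
\end{proof}

\section{Small values of analytic functionals}\label{app:small}

\begin{lemma}\label{cartan}
Let $\cR\ge25$. Let $\phi$ be holomorphic on $\{|z-1|\le\cR\}$, with $|\phi|\le B$ and $|\phi(1)|\ge Be^{-L}$. Let $0<\delta\le1/2$. On any segment contained in $\{|z-1|\le2\}$, outside a subset of length $\delta$,
\[
\log|\phi(z)|\ge\log|\phi(1)|-CL\,\frac{\log(1/\delta)}{\log\cR},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_k$ be the zeros of $\phi$ in $\{|z-1|\le\sqrt\cR\}$. By Jensen's formula, $k\le2L/\log\cR$. Let $\Pi(z)=\prod_j(z-z_j)/(1-z_j)$. Since $|\Pi|\ge1$ on $|z-1|=\cR$, we have $|\phi/\Pi|\le B$. Harnack's inequality for $\log(B|\Pi/\phi|)$ gives $\log|\phi/\Pi|\ge\log|\phi(1)|-CL/\sqrt\cR$ on $\{|z-1|\le2\}$. On this disk, a factor of $\Pi$ has modulus at least $1/2$ if $|z_j-1|\ge4$, and at least $|z-z_j|/4$ otherwise. By Cartan's lemma \cite{Levin}, a monic polynomial of degree $k'$ has modulus at least $(\delta/(4e))^{k'}$ outside disks whose diameters add up to at most $\delta$. So $|\Pi|\ge(\delta/50)^k$ outside these disks.
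\end{proof}

\begin{lemma}\label{boost}
Let $Y$ be a complex functional of a Gaussian process, with $\|T_RY\|_2\le B$ for some $R\ge2$. Suppose that $P(|Y|\ge Be^{-L})\ge e^{-\ell}$, where $L,\ell\ge1$. Let $0<\delta\le1/2$ be such that $\cR=R\sqrt{\delta L/\ell}\ge25$. Then, with probability at least $1-C\delta-e^{-2L}$,
\[
\log|Y|\ge\log B-L-CL\,\frac{\log(\ell/\delta)}{\log\cR},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
By martingale convergence, we may assume that $Y$ is a function on $\bR^n$, equipped with the standard Gaussian measure $\mu$. It extends to an entire function. Put
\[
B(x)^2=\sum_{j\ge0}\frac{(R^2-1)^j}{j!}|\nabla^jY(x)|^2,
\]
with Hilbert--Schmidt norms. The chaos expansion gives $\int B(x)^2\,d\mu=\|T_RY\|_2^2$. Taylor's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{growth}
|Y(x+h)|\le B(x)\exp\Bigl(\frac{|h|^2}{2(R^2-1)}\Bigr),\qquad h\in\bC^n.
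\end{equation}

Let $\mu_1$ be $\mu$ conditioned on $\{|Y|\ge Be^{-L}\}$. Its entropy relative to $\mu$ is at most $\ell$. Let $x\mapsto x+h(x)$ be the optimal transport map from $\mu$ to $\mu_1$ for the quadratic cost, and let $\mu_s$ be the law of $x+sh(x)$. We use two standard facts; see \cite[Chapters 5 and 9]{Villani}. By Talagrand's inequality, $\int|h|^2\,d\mu\le2\ell$. By displacement convexity, the relative entropy of $\mu_s$ is at most $s\ell$.

With probability at least $1-\delta-e^{-2L}$, we have $|h(x)|^2\le2\ell/\delta$ and $B(x)\le Be^L$. For such $x$, \eqref{growth} shows that $\phi(z)=Y(x+zh(x))$ is bounded by $Be^{7L}$ on $\{|z-1|\le\cR\}$. Also $|\phi(1)|\ge Be^{-L}$. By Lemma \ref{cartan}, $\phi(s)$ satisfies the required lower bound for $s\in[0,\delta^2/\ell]$ outside a set of length $\delta^3/\ell$. By Fubini's theorem, there is $s\le\delta^2/\ell$ such that the bound holds with $\mu_s$-probability at least $1-2\delta-e^{-2L}$. By Pinsker's inequality, $\mu_s$ is within $\delta$ of $\mu$ in total variation.
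\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
We may assume that $N$ is large. Let $F=E_2\bF$. If $h_0$ is imaginary, apply Lemma \ref{cartan} to $z\mapsto F(zh_0)$ on the segment $[0,i]$. This reduces the proof to the case of a real $h_0$, with $L$ replaced by $2L$.

With probability at least $1-N^{-c}$, we have $\|\xi\|\le N^{-2c}$. In that case, the function $\phi(z)=F((1-z)\xi+zh_0)$ is bounded by $B$ on $\{|z-1|\le N^c/3\}$. By Lemma \ref{cartan}, $|\phi(s)|\ge Be^{-CL}$ for $s\in[0,N^{-K-1}]$ outside a set of length $N^{-K-2}$. For $s$ in this interval, the law of $(1-s)\xi+sh_0$ has entropy at most $Cs^2(D+|h_0|^2)\le CN^{-2}$ relative to the law of $\xi$. By Fubini's theorem and Pinsker's inequality,
\[
P\bigl(|F(\xi)|\ge Be^{-L'}\bigr)\ge1-CN^{-c},\qquad\text{where }L'=CL.
\]

Fix a value of $\xi$ for which $|F(\xi)|\ge Be^{-L'}$ and $\|\xi\|\le N^{-c}$, and let $Y=\bF(\xi)\in L^2(\Omega_2)$. Since $\|Y\|_2\le B$, the Paley--Zygmund inequality gives $P(|Y|\ge\frac12Be^{-L'})\ge\frac14e^{-2L'}$. We conclude by applying Lemma \ref{boost} on $\Omega_2$, with $R=N^c$, $\delta=N^{-c}$, $\ell=2L'+2$, and $L'+1$ in place of $L$.
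\end{proof}

\end{document}
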